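\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbb{I}}
\def\BA{\mathbb{A}}
\def\CS{\mathcal{S}}
\def\CN{\mathcal{N}}
\def\CL{\mathcal{L}}
\def\eps{\varepsilon}
\def\TV{\mathrm{TV}}

\begin{document}

\title[Exact speed of convergence for Kac-like equations]
{The exact speed of convergence to equilibrium for Kac-like kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional kinetic equations whose gain term is a smoothing
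transformation with positive random coefficients $(L,R)$. Their steady states are
scale mixtures of stable laws. For the general model, only upper bounds on the
speed of relaxation have been available. We find the leading term of the difference
between the solution and its limit in the Kolmogorov distance, the Wasserstein
distance of order one and total variation. Let $\CS(s)=\E[L^s+R^s]-1$, and let $r$ be
the order at which the Fourier transforms of the datum and the steady state first
differ. The speed is $e^{t\CS(r)}$, $t^{-1/2}e^{t\CS(r)}$ or $t^{-3/2}e^{t\min\CS}$,
according as $\CS'(r)$ is negative, zero or positive. Neither the datum nor the
collision law has to be regular. In particular, the Kolmogorov and Wasserstein
asymptotics hold for purely atomic solutions, with no lattice correction.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the long-time behaviour of the probability measures
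$(\mu_t)_{t\ge0}$ on $\R$ which solve
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t),\qquad \mu_0=\bar\mu_0 .
\end{equation}
Here $Q^+(\mu,\mu)$ is the law of $LX+RX'$, where $X$ and $X'$ have law $\mu$, $(L,R)$ is a
given random vector, and $X$, $X'$, $(L,R)$ are independent. This class was studied in
\cite{BLM,BCG}. It covers Kac's caricature of a Maxwellian gas \cite{Kac},
its inelastic version \cite{PT}, and the kinetic models of a market economy
\cite{CPT,MT08}. For positive coefficients, the dynamics is governed by the convex
function
\[
\CS(s):=\E[L^s+R^s]-1 .
\]

Weak convergence is well understood. If $\CS$ changes sign at $\alpha\in(0,2]$, the steady
states are scale mixtures of $\alpha$-stable laws \cite{AM}, and their basins are described
in \cite{BLM,PR}.

The question of the speed goes back to McKean \cite{McKean}. For Kac's equation he
conjectured that the rate is the leading eigenvalue $-1/4$ of the linearized operator.
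The corresponding bound in total variation was proved in \cite{DGR} under a moment
and a regularity condition, and a matching lower bound in \cite{DR10}. Maxwellian
molecules are treated in \cite{DR14}. For equations with non-Gaussian equilibria the
known results are upper estimates. Bounds in the Kolmogorov distance for the inelastic Kac
model are given in \cite{BLR}. Strong convergence for regular data is proved for
particular models in \cite{ABCLT,CCC,FPTT,MT10}. For the general equation \eqref{eq},
bounds in Wasserstein and Fourier metrics were obtained in \cite{BL,BLM} and by Bassetti
and Perversi \cite{BP}, whose paper is the starting point of this one.

We determine the actual speed, and the shape of the error, for the general equation.
Write $F_t$ and $F_\infty$ for the distribution functions of $\mu_t$ and of the steady
state $\mu_\infty$. Theorems \ref{thmK}--\ref{thmc} give the following picture.

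\smallskip
{\it Let $L,R>0$, let $\mu_\infty$ not be a point mass, and suppose that
$\hat\mu_0(\xi)-\hat\mu_\infty(\xi)=\kappa\xi^r+o(\xi^r)$ as $\xi\downarrow0$, where
$r>\alpha$ and $\CS$ is finite beyond $r$. Then, uniformly on $\R$,
\[
F_t-F_\infty=(\Phi+o(1))\times
\begin{cases}
e^{t\CS(r)}&\text{if }\CS'(r)<0,\\
t^{-1/2}e^{t\CS(r)}&\text{if }\CS'(r)=0,\\
t^{-3/2}e^{t\min\CS}&\text{if }\CS'(r)>0,
\end{cases}
\]
where in the last case $(\log L,\log R)$ is assumed non-arithmetic. The profile $\Phi$ is
given by a Feynman--Kac formula. In the first two cases it is non-zero whenever
$\kappa\ne0$. In the third case there are always data for which it is non-zero.}
\smallskip

Under a slightly stronger form of the assumption on $\hat\mu_0-\hat\mu_\infty$, the same
expansion holds in total variation, unless the solution is singular at all times. It also
holds in the Wasserstein distance $d_1$ when the point at which $\CS$ is evaluated
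exceeds one.

The first line is McKean's prediction, valid for every $\alpha$ and with its constant. The
third line shows where that prediction stops: the rate freezes at $\min\CS$ and no longer
depends on $r$. For market models whose Pareto exponent is at most $2$, every datum of
finite variance falls into this regime.

The proof has two parts. At bounded frequencies, we represent
$\hat\mu_t-\hat\mu_\infty$ by a single random walk carrying complex weights, which damp
it on a half-line. At high frequencies, we show that branching alone smooths the solution
up to an error $O(e^{-t})$. This removes any need for Cram\'er's condition.

Several ideas are borrowed. The exponents $0,\frac12,\frac32$ are those of subcritical
branching processes in random environment \cite{ABKV,GKV}; see also \cite{LP}, and
\cite{Gallay} for the factor $t^{-3/2}$ in the Fisher--KPP equation. Our treatment of the
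random walk follows the decompositions used in \cite{ABKV,LP,VW}. Embedded Galton--Watson
processes are a standard tool for branching random walks \cite{Biggins}. Smoothness of
fixed points of smoothing transformations was studied in \cite{BG,Liu}.

Section \ref{sec2} fixes the setting, and Section \ref{sec3} states the results and gives
examples. The proofs occupy Sections \ref{sec4}--\ref{sec7} and a short appendix.

\section{Preliminary results}\label{sec2}

The following hypothesis is in force throughout.

\smallskip\noindent
{\bf Assumption $(H)$:} {\it $L$ and $R$ are strictly positive, and there are
$\alpha\in(0,2]$ and $p>\alpha$ such that $\CS(\alpha)=0$ and $\CS(p)<0$.}
\smallskip

Swapping $L$ and $R$ with probability $1/2$ changes neither \eqref{eq} nor $\CS$, so we
take $(L,R)$ exchangeable. Then $\CS(s)=2\E L^s-1>-1$, and $\CS$ is strictly convex
where it is finite. Let $D_a\nu$ be the image of a measure $\nu$ under $v\mapsto av$. The
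operator $Q^+$ extends to the symmetric bilinear map
$Q^+(\nu,\nu')=\E[D_L\nu*D_R\nu']$. We write $\hat\nu(\xi)=\int e^{i\xi v}\nu(dv)$. The
letter $C$ denotes constants which may change from line to line.

\subsection{Probabilistic representation of the solution}
Start with one particle of weight $1$. At rate one, each particle of weight $\beta$ is
replaced by two particles of weights $\beta L$ and $\beta R$, with an independent copy of
$(L,R)$. Let $\CN_t$ be the set of particles at time $t$, and $\beta_u$ their weights.
Wild's series says that $\mu_t$ is the law of
\begin{equation}\label{Vt}
V_t=\sum_{u\in\CN_t}\beta_uX_u ,
\end{equation}
where the $X_u$ are i.i.d.\ with law $\bar\mu_0$ and independent of the weights
\cite{BLM}. For $f\ge0$ the many-to-one formula reads
\begin{equation}\label{mto}
\E\sum_{u\in\CN_t}f(\beta_u)=e^t\,\E f(\Pi_t),
\end{equation}
where $\Pi_t$ is the product of a Poisson$(2t)$ number of independent copies of $L$. In
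particular $\E|\CN_t|=e^t$ and $\E\sum_u\beta_u^s=e^{t\CS(s)}$. Taking $s=p$ shows that
$\max_u\beta_u\to0$ in probability.

\subsection{Steady states}
We recall some facts from \cite{BLM} and \cite[Section 2]{BP}. The martingale
$M_t=\sum_{u\in\CN_t}\beta_u^\alpha$ converges to a variable $M$ with $\E M=1$ and
$M\stackrel d=L^\alpha M'+R^\alpha M''$, where $M',M''$ are independent copies of $M$. The
variable $M$ is constant only if $L^\alpha+R^\alpha=1$ a.s., and $\E M^{s/\alpha}<\infty$
whenever $\CS(s)<0$. Since $\P\{M=0\}$ equals its own square and is less than one, $M>0$ a.s.

The steady states are the laws of $M^{1/\alpha}X$, where $X$ is strictly
$\alpha$-stable and independent of $M$; for $\alpha=1$, a constant $X$ is allowed. From now on
\emph{$\mu_\infty$ is such a law and is not a point mass}. It has finite moments of every
positive order less than $\alpha$. We put
\[
\Delta_t:=\mu_t-\mu_\infty,\qquad u_t:=\hat\Delta_t .
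\]

\subsection{Distances and order of contact}
For a finite signed measure $\nu$ let $\|\nu\|_{\TV}=|\nu|(\R)$. If $\nu(\R)=0$, let
\[
\|\nu\|_K=\sup_v|\nu((-\infty,v])|,\qquad \|\nu\|_W=\int_\R|\nu((-\infty,v])|\,dv .
\]
Thus $\|\Delta_t\|_K$ is the Kolmogorov distance and $\|\Delta_t\|_W=d_1(\mu_t,\mu_\infty)$.
Each of the three norms satisfies $\|\nu*\nu'\|\le\|\nu\|\,\|\nu'\|_{\TV}$. The map $D_a$
preserves the norms $K$ and $\TV$, and multiplies the norm $W$ by $a$.

Let $E=[1/2,2]$. We use two commutative Banach algebras of complex functions on $E$: the
algebra $C(E)$ with the uniform norm, and the Wiener algebra $A(E)$ with the norm
\[
\|f\|_{A(E)}=\inf\{\|\nu\|_{\TV}:\ \nu\text{ a complex measure},\ \hat\nu=f\text{ on }E\}.
\]
Let $\BA$ be either of them. For a finite measure $\nu$, the map $y\mapsto\hat\nu(e^y\cdot)$
is continuous with values in $\BA$, and its norm is at most $\|\nu\|_{\TV}$.

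\begin{definition}
The datum $\bar\mu_0$ has \emph{contact of order $r$ in $\BA$} with $\mu_\infty$ if
$\|u_0(a\,\cdot)\|_\BA\le Ca^r$ for all $a>0$. The contact is \emph{exact, with constant
$\kappa\in\C$}, if moreover $a^{-r}u_0(a\,\cdot)$ converges in $\BA$ to $\xi\mapsto\kappa\xi^r$
as $a\downarrow0$.
\end{definition}

Contact in $C(E)$ means that the usual Fourier distance
$\sup_\xi|u_0(\xi)|/|\xi|^r$ is finite. It is exact when
$u_0(\xi)=\kappa\xi^r+o(\xi^r)$ as $\xi\downarrow0$. Contact in $A(E)$ implies contact in
$C(E)$, and is provided by the next lemma, proved in the appendix.

\begin{lemma}\label{contact}
The contact is exact of order $r$ in $A(E)$ in each of the following cases.
\begin{itemize}
\item[(i)] $\int|v|^r\,d|\Delta_0|<\infty$ and $\int v^k\,d\Delta_0=0$ for all integers
$0\le k<r$. Then $\kappa=i^r\int v^r\,d\Delta_0/r!$ if $r$ is an integer, and $\kappa=0$ otherwise.
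\item[(ii)] $u_0$ is $C^1$ on $(0,1)$ and $u_0'(\xi)=r\kappa\xi^{r-1}+o(\xi^{r-1})$ as
$\xi\downarrow0$.
\end{itemize}
\end{lemma}

\section{Exact rates of convergence}\label{sec3}

Fix $r>\alpha$ such that $\CS$ is finite at some point beyond $r$. Let $\theta$ be the point
where $\CS$ attains its minimum on $[\alpha,r]$, and set $\Lambda:=\CS(\theta)\in(-1,0)$.
If $\CS'(r)\le0$ then $\theta=r$. If $\CS'(r)>0$ then $\theta<r$, $\CS'(\theta)=0$ and
$\Lambda=\min\CS$. Define
\begin{equation}\label{rate}
\eps_t:=(1+t)^{-b}e^{\Lambda t},\qquad
b:=\begin{cases}0&\text{if }\CS'(r)<0,\\ 1/2&\text{if }\CS'(r)=0,\\ 3/2&\text{if }\CS'(r)>0.\end{cases}
\end{equation}

To describe the limit, let $(\ell_k,\rho_k)_{k\ge1}$ be independent copies of a vector
$(\ell,\rho)$ with law
\begin{equation}\label{tilt}
\E f(\ell,\rho)=\E[L^\theta f(\log L,\log R)]\big/\E L^\theta .
\end{equation}
Let $\tau_1<\tau_2<\dots$ be an independent Poisson process of rate $\lambda:=1+\Lambda$. Put
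$Z_t=x+\sum_{\tau_k\le t}\ell_k$, and write $\E_x$ to indicate the starting point. The
increment $Z_1-x$ has mean $\CS'(\theta)$ and variance $\sigma^2:=\CS''(\theta)$. For $\xi>0$ set
\[
U(\xi):=\begin{cases}
\displaystyle\E_{\log\xi}\Big[\prod_{k\ge1}\hat\mu_\infty\big(e^{Z_{\tau_k-}+\rho_k}\big)\Big]
&\text{if }\CS'(r)<0,\\[3mm]
\displaystyle\lim_{n\to\infty}\E_{\log\xi}\Big[-Z_n\prod_{\tau_k\le n}
\hat\mu_\infty\big(e^{Z_{\tau_k-}+\rho_k}\big)\Big]&\text{if }\CS'(r)\ge0 .
\end{cases}
\]
We shall see that $U$ is well defined. As $\xi\downarrow0$, $U(\xi)\to1$ in the first case and
$U(\xi)\sim\log(1/\xi)$ in the second.

A real continuous function $\Phi$ vanishing at $\pm\infty$ is called the \emph{profile with
amplitude $c\in\C$} if the Fourier transform of the distribution $\Phi'$ equals
$c\,\xi^\theta U(\xi)$ on $(0,\infty)$. There is at most one such function, and $\Phi=0$ if and
only if $c=0$. We call $(L,R)$ \emph{non-arithmetic} if there is no $d>0$ such that $\log L$ and
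$\log R$ belong to $d\mathbb Z$ a.s.

\subsection{Statement of the main results}

\begin{theorem}[Kolmogorov distance]\label{thmK}
Let $(H)$ hold, and let $\bar\mu_0$ have contact of order $r$ in $C(E)$ with $\mu_\infty$. Then
$\|\mu_t-\mu_\infty\|_K=O(\eps_t)$. Moreover, $(F_t-F_\infty)/\eps_t$ converges uniformly on $\R$
to the profile $\Phi$ with amplitude $c$ in each of the following cases.
\begin{itemize}
\item[(i)] $\CS'(r)<0$ and the contact is exact. Then $c=\kappa$.
\item[(ii)] $\CS'(r)=0$ and the contact is exact. Then $c=\kappa\sqrt{2/(\pi\CS''(r))}$.
\item[(iii)] $\CS'(r)>0$ and $(L,R)$ is non-arithmetic. Then $c=c(\bar\mu_0)$ is given by
\eqref{amp}.
\end{itemize}
\end{theorem}

\begin{theorem}[Wasserstein distance and total variation]\label{thmTV}
Suppose that in Theorem \ref{thmK} the contact, and its exactness where required, hold in $A(E)$.
\begin{itemize}
\item[(a)] If $\theta>1$, then $d_1(\mu_t,\mu_\infty)=O(\eps_t)$. In cases
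{\rm(i)--(iii)}, $(F_t-F_\infty)/\eps_t\to\Phi$ in $L^1(\R)$.
\item[(b)] If $\mu_{t_0}$ is not purely singular for some $t_0\ge0$, then
$\|\mu_t-\mu_\infty\|_{\TV}=O(\eps_t)$. In cases {\rm(i)--(iii)}, $\Phi'\in L^1(\R)$ and
$(\mu_t-\mu_\infty)/\eps_t\to\Phi'(v)\,dv$ in total variation.
\end{itemize}
\end{theorem}

The condition in (b) is necessary, because $\mu_\infty$ has a density (Theorem \ref{thmS}).
The next result shows that the rate in case (iii) is attained for every model, however many
moments of the datum are matched.

\begin{theorem}[Sharpness of the frozen rate]\label{thmc}
Let $(H)$ hold, let $\CS'(r)>0$, and let $(L,R)$ be non-arithmetic.
\begin{itemize}
\item[(a)] For every $r'\ge r$ there is a datum which satisfies Lemma \ref{contact}{\rm(i)} with
$r'$ in place of $r$, and has $c(\bar\mu_0)\ne0$.
\item[(b)] Let $\bar\mu_0\ne\mu_\infty$ have contact of order $r$. If $\hat\mu_0\ge0$,
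$\hat\mu_\infty>0$, and $\hat\mu_0-\hat\mu_\infty$ does not change sign, then $c(\bar\mu_0)\neq0$.
\item[(c)] Let $\bar\mu_0\ne\mu_\infty$ satisfy Lemma \ref{contact}{\rm(i)}. If both laws are carried
by $[0,\infty)$ and the difference of their Laplace transforms does not change sign, then
$c(\bar\mu_0)\ne0$.
\end{itemize}
\end{theorem}

For markets which conserve wealth in the mean, we obtain the following phase diagram.

\begin{corollary}\label{wealth}
Let $(H)$ hold with $\alpha=1$. Suppose that $L,R$ have all positive moments and that
$\P\{L+R=1\}<1$. Let $\mu_\infty$ be the law of $M$, and let $\bar\mu_0$ have mean one and finite
variance. Denote by $d(t)$ the Kolmogorov or the $d_1$ distance between $\mu_t$ and $\mu_\infty$,
or their total variation distance if $\bar\mu_0$ is not purely singular.
\begin{itemize}
\item[(i)] Let $\CS'(2)\le0$, and let $\bar\mu_0$ and $\mu_\infty$ have different variances. Then, for
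some $C>0$, $d(t)\sim Ce^{t\CS(2)}$ if $\CS'(2)<0$, and $d(t)\sim Ct^{-1/2}e^{t\CS(2)}$ if $\CS'(2)=0$.
\item[(ii)] Let $\CS'(2)>0$. Then $d(t)=O(t^{-3/2}e^{t\min\CS})$. If $(L,R)$ is non-arithmetic,
$t^{3/2}e^{-t\min\CS}d(t)$ converges. For the Kolmogorov and $d_1$ distances and the egalitarian
datum $\bar\mu_0=\delta_1$, the limit is positive.
\end{itemize}
\end{corollary}

\begin{example}
Let $L$ and $R$ be log-normal with mean $1/2$, their logarithms having variance $(2\log2)/k$ with
$k>1$. Then $\CS(s)=2^{(s-1)(s-k)/k}-1$, and $k$ is the Pareto exponent of $\mu_\infty$. The three
regimes of Corollary \ref{wealth} are $k>3$, $k=3$ and $k<3$. In the last one,
$\min\CS=2^{-(k-1)^2/(4k)}-1$. The variance of $\mu_t$ relaxes at the speed $e^{t\CS(2)}$ when $k>2$.
Hence for $2<k<3$ the distribution converges exponentially faster than its variance.
\end{example}

\begin{example}
If $L^\alpha+R^\alpha=1$ a.s., then $\CS$ is decreasing, $\mu_\infty$ is stable and
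$U=\hat\mu_\infty$. So $\Phi'$ is the Edgeworth term with Fourier transform
$\kappa\xi^r\hat\mu_\infty(\xi)$. This covers the Kac and inelastic Kac equations. Indeed, their
solution is the one for $(|L|,|R|)$ with the symmetrized datum, plus $e^{-t}$ times the odd part of
$\bar\mu_0$. For Kac's equation and $r=4$ one recovers the rate $-1/4$ of \cite{DGR,DR10}.
\end{example}

\begin{example}
Let $L=R=2^{-1/2}$ and
$\bar\mu_0=\frac23\delta_0+\frac16(\delta_{\sqrt3}+\delta_{-\sqrt3})$. Every $\mu_t$ is purely atomic,
and \eqref{Vt} has about $e^t$ lattice summands. The classical central limit theorem would suggest
an error of at least $e^{-t/2}$. In fact $r=6$, $\kappa=1/120$, and
\[
e^{3t/4}(F_t-F_\infty)\longrightarrow-\gamma^{(5)}/120
\]
uniformly and in $L^1$, where $\gamma$ is the standard Gaussian density.
\end{example}

\begin{remark}
For $\alpha=2$ and a centred datum with a finite moment of order $r\in(2,3)$, where $\CS(r)<0$, the
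exponent obtained in \cite{BP} for $d_1$ is $\CS(r)/(3r)$. Theorem \ref{thmTV} replaces it by
$\min_{[2,r]}\CS$. The bound $Ce^{\Lambda t}$ for the Fourier distance of order $\theta$ is in
\cite{BP}. We do not treat $d_p$ with $p>1$, or coefficients which can vanish. When the amplitude is
zero, our theorems give only $o(\eps_t)$.
\end{remark}

\subsection{Smoothing without Cram\'er's condition}
The absence of a lattice correction comes from the following result, which needs no contact
assumption. The error in (b) has the size of the term $e^{-t}\bar\mu_0$ in Wild's series, and is
negligible compared with $\eps_t$.

\begin{theorem}\label{thmS}
Let $(H)$ hold and let $\mu_t\to\mu_\infty$ weakly. Then:
\begin{itemize}
\item[(a)] $\mu_\infty$ is absolutely continuous.
\item[(b)] For every $\eps>0$ and all large $t$, $\Delta_t=\Delta_t'+\Delta_t''$, where both terms have
total mass zero, $\|\Delta_t'\|_{\TV}\le\eps$, and $\|\Delta''_t\|_K+\|\Delta''_t\|_W\le C_\eps e^{-t}$.
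\item[(c)] If some $\mu_{t_0}$ is not purely singular, then $\|\Delta_t\|_{\TV}\to0$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thmS} and reduction to bounded frequencies}\label{sec4}

Put $T_t=e^{2t/\alpha}$, so that $T_t\ge e^t$.

\begin{lemma}\label{sub}
Under the assumptions of Theorem \ref{thmS}, for every $\eps>0$ there are $c,C>0$ with the following
property. For all large $t$ there is a positive measure $\nu_t\le\mu_t$, of mass at least $1-\eps$, such that
\[
|\hat\nu_t(\xi)|\le C(1+|\xi|)^{-2}\qquad\text{for }|\xi|\le cT_t .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a fast subpopulation.} Since $\mu_\infty$ is not a point mass, there is $\eta>0$ such that,
for large $s$, two independent variables with law $\mu_s$ satisfy
$\P\{\eta<|V-V'|<1/\eta\}\ge\eta$. Hence
\begin{equation}\label{nondeg}
|\hat\mu_s(\xi)|^2=\E\cos(\xi(V-V'))\le1-\eta^3\xi^2/3\qquad(|\xi|\le\eta).
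\end{equation}
A shift of time only changes $c$, so we may assume \eqref{nondeg} for all $s\ge0$.

By Jensen's inequality, $\E\log L^\alpha\le-\log2<-2/3$. Let $h=n/3$. By \eqref{mto}, the mean number of
particles at time $h$ with $\beta_u\le e^{-2h/\alpha}$ is at least
\[
e^{-n/3}\,\frac{(2n/3)^n}{n!}\;\P\{(L_1\cdots L_n)^\alpha\le e^{-2n/3}\}.
\]
The probability tends to one. The factor before it is equivalent to
$(2e^{2/3}/3)^n/\sqrt{2\pi n}$, which tends to infinity. So we can fix $h$ and $\delta>0$ such that the mean
number of particles at time $h$ with weight in $I=[\delta,e^{-2h/\alpha}]$ exceeds one.

Call the initial particle good. Call a particle at time $(j+1)h$ good if its ancestor at time $jh$ is good and
the ratio of their weights lies in $I$. The numbers $G_j$ of good particles at time $jh$ form a
supercritical Galton--Watson process. Let $A$ be its survival event and $p_0=\P(A)>0$.

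\emph{Step 2: decay on the survival event.} We claim that for some $a>0$, and all $k\ge0$,
\begin{equation}\label{decay}
\big|\E[e^{i\xi V_{kh}}\I_A]\big|\le C(1+|\xi|)^{-a}\qquad(|\xi|\le\eta T_{kh}).
\end{equation}
We may assume $|\xi|>\eta$. Let $\CL$ be the set of good particles $u$ with $\beta_u|\xi|\le\eta$ whose
ancestor in the previous generation does not satisfy this inequality. Let $N=|\CL|$. Good particles of
generation $k$ have weight at most $1/T_{kh}$, so the members of $\CL$ belong to generations $1,\dots,k$.
They satisfy $\delta\eta<\beta_u|\xi|\le\eta$.

Condition on everything except the evolution of the members of $\CL$ and their descendants. By the branching
property, $V_{kh}=Y+\sum_{u\in\CL}\beta_uV^u$, where $Y$ is known, the subtrees are independent, and each $V^u$
has law $\mu_s$ for some $s\ge0$. Moreover $\I_A=1-\prod_{u\in\CL}\I_{A_u^c}$, where $A_u$ is the event that $u$
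has an infinite good line of descent. By \eqref{nondeg}, and since $\P(A_u^c)=1-p_0$, there is $\vartheta<1$,
independent of $\xi$ and $k$, such that the left side of \eqref{decay} is at most $2\E[\vartheta^N;N\ge1]$.

Let $j$ be the largest integer with $\delta^j|\xi|>\eta$. All members of $\CL$ descend from good particles of
generation $j$. Each of these particles has, independently, a descendant in $\CL$ with probability at least
$p_0$. With $\vartheta_1=1-p_0+p_0\vartheta<1$, we get
\[
\E[\vartheta^N;N\ge1]\le\E[\vartheta_1^{G_j};G_j\ge1]=f_j(\vartheta_1)-f_j(0),
\]
where $f_j$ is the $j$-th iterate of the offspring generating function $f$. Both terms converge geometrically to
the extinction probability, at which $f'<1$ \cite[Chapter I]{AN}. As $j\ge\log(|\xi|/\eta)/\log(1/\delta)-1$, this
proves \eqref{decay}.

\emph{Step 3: amplification.} Fix an integer $m\ge2/a$. For $u\in\CN_s$ let $A_u$ be the survival event of the
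Galton--Watson process started from $u$ at time $s$. Since $|\CN_s|\to\infty$ and all weights are positive, there
are $s_0$ and $\eta_1>0$ such that, for every $s\in[s_0,s_0+h)$, the event
\[
B_s=\{\text{at least $m$ particles $u\in\CN_s$ satisfy $A_u$ and }\eta_1\le\beta_u\le1/\eta_1\}
\]
has probability at least $1-\eps$. Write $t=s+kh$ with such an $s$, and let $\nu_t=\P\{V_t\in\cdot\,,B_s\}$. We have
$V_t=\sum_{u\in\CN_s}\beta_uV^u_{kh}$. Given the weights and the indicators $\I_{A_u}$, the summands are independent.
On $B_s$, at least $m$ of them are governed by \eqref{decay}. Hence
\[
|\hat\nu_t(\xi)|\le(C/p_0)^m(1+\eta_1|\xi|)^{-ma}\qquad(|\xi|\le\eta_1\eta T_{kh}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $\nu_t$ and $c$ be as in Lemma \ref{sub}, and put $T=cT_t$. Fix a probability density $k$ with a finite first
moment and with $\hat k$ supported in $[-1,1]$. Let $k_T(v)=Tk(Tv)$.

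The Fourier transforms of $\nu_t*k_T$ are dominated by $C(1+|\xi|)^{-2}$. So these densities are bounded and
equicontinuous. They are also tight as $t\to\infty$, hence relatively compact in $L^1$. Every limit point is dominated by
$\mu_\infty$ and has mass at least $1-\eps$. Since $\eps$ is arbitrary, (a) follows. We also get
\[
\limsup_{t\to\infty}\|\nu_t*k_T-\mu_\infty\|_{\TV}\le\eps .
\]

Set $\Delta''_t=\nu_t-\nu_t*k_T$ and $\Delta_t'=\Delta_t-\Delta_t''$. Then $\limsup\|\Delta'_t\|_{\TV}\le2\eps$ and
$\|\Delta''_t\|_W\le\int|v|k_T(v)dv=C/T$. Esseen's concentration inequality \cite{Petrov} gives
\[
\sup_v\nu_t([v,v+1/T])\le\frac CT\int_{-T}^T|\hat\nu_t(\xi)|\,d\xi\le\frac CT .
\]
Therefore $\|\Delta''_t\|_K\le C\int(|v|+1/T)k_T(v)dv\le C/T$. This proves (b).

For (c), shift time so that $\bar\mu_0=p_1f(v)dv+(1-p_1)\mu'$, with $p_1>0$, $f$ a density and $\mu'$ a probability measure.
Let $\beta_{(m)}$ be the $m$-th largest weight at time $t$. Then
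\[
M_t\le m\max_u\beta_u^\alpha+|\CN_t|\,\beta_{(m)}^\alpha .
\]
Recall that $M_t\to M>0$, $\max_u\beta_u\to0$ in probability, and $\E|\CN_t|=e^t$. Since $T_t^\alpha=e^{2t}$, it follows that
$\beta_{(m)}T\to\infty$ in probability. Apart from an event of probability $(1-p_1)^m$, one of the $m$ heaviest particles
in \eqref{Vt} draws its variable from $f$. Conditioning on the weights and on these choices gives
\[
\|\mu_t-\mu_t*k_T\|_{\TV}\le2(1-p_1)^m+\E\sup_{T'\ge\beta_{(m)}T}\|f-f*k_{T'}\|_{L^1}+o(1).
\]
Letting $t\to\infty$ and then $m\to\infty$, we see that the left side tends to zero. So
$\limsup\|\Delta''_t\|_{\TV}\le2\eps$ and $\limsup\|\Delta_t\|_{\TV}\le4\eps$.
\end{proof}

Fix a real $\chi\in C_c^\infty((1/2,2))$ with $\int\chi(e^y)dy=1$. Let $\psi$ be the Schwartz function with
$\hat\psi(\xi)=\int_{\log|\xi|}^\infty\chi(e^y)dy$, and put $\psi_T(v)=T\psi(Tv)$. The next proposition plays the role
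of Esseen's smoothing inequality, but with a cut-off which does not grow with time.

\begin{proposition}\label{transfer}
Let $\mu_t\to\mu_\infty$ weakly. Let $\|\cdot\|$ be the norm $K$; or the norm $W$, if $\E L<\infty$; or the norm $\TV$, if
some $\mu_{t_0}$ is not purely singular. If $\Delta_t*\psi_T/\eps_t$ is bounded in this norm on $t\ge0$ for every fixed $T$,
then so is $\Delta_t/\eps_t$. Moreover,
\[
\lim_{T\to\infty}\limsup_{t\to\infty}\|\Delta_t-\Delta_t*\psi_T\|/\eps_t=0 .
\]
\end{proposition}

\begin{proof}
Write $J_T\nu=\nu-\nu*\psi_T$. Then $\|J_T\nu\|\le C\|\nu\|$ uniformly in $T$. Also
$\|J_T\Delta_t\|_W\le2\int|v\psi_T(v)|dv$, so $\|\Delta_t\|$ is locally bounded in $t$ in all three cases. The equation for
$\Delta_t$ is
\[
\partial_t\Delta_t+\Delta_t=2Q^+(\Delta_t,\mu_\infty)+Q^+(\Delta_t,\Delta_t).
\]
For the first term on the right,
\[
\|J_TQ^+(\Delta_t,\mu_\infty)\|\le\varpi(T)\|\Delta_t\|,\qquad
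\varpi(T):=\E\big[L^j\|J_TD_R\mu_\infty\|_{\TV}\big],
\]
where $j=1$ for the norm $W$ and $j=0$ otherwise. By Theorem \ref{thmS}(a), $\varpi(T)\to0$ as $T\to\infty$.

For the second term, fix $\eps>0$. For all $t$ beyond some $t_\eps$,
\[
\|Q^+(\Delta_t,\Delta_t)\|\le C\eps\|\Delta_t\|+C_\eps e^{-t}.
\]
For the norms $K$ and $W$, this follows by splitting one factor as in Theorem \ref{thmS}(b) and using
$\|\Delta_t\|_{\TV}\le2$. For the norm $\TV$ it follows from Theorem \ref{thmS}(c). Duhamel's formula now gives
\[
\|J_T\Delta_t\|\le C_\eps(1+t)e^{-t}+C(\varpi(T)+\eps)\int_0^te^{-(t-s)}\|\Delta_s\|\,ds\qquad(t\ge t_\eps).
\]
Since $\Lambda>-1$, we have $(1+t)e^{-t}=o(\eps_t)$ and $\int_0^te^{-(t-s)}\eps_s\,ds\le C\eps_t$. Let
$a(t)=\sup_{s\le t}\|\Delta_s\|/\eps_s$. For small $\eps$ and large $T$ we obtain $a(t)\le C_{\eps,T}+a(t)/2$. So $a$ is
bounded. The same inequality then yields
$\limsup_t\|J_T\Delta_t\|/\eps_t\le C(\varpi(T)+\eps)$, and $\eps$ is arbitrary.
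\end{proof}

\section{Random walks with soft killing}\label{sec5}

In this section $(\ell,\rho)$ is any random vector such that, for some $\gamma_0>0$,
\begin{equation}\label{mom}
\E\ell=0,\qquad\P\{\ell\ne0\}>0,\qquad\E[e^{\gamma_0|\ell|}+e^{\gamma_0\rho}]<\infty .
\end{equation}
The process $Z$ is built from it as in Section \ref{sec3}, and $\sigma^2=\lambda\E\ell^2$. The \emph{reversed} process,
with expectation $\E^*_x$, is built from $(-\ell,\rho-\ell)$. It also satisfies \eqref{mom}, with a smaller $\gamma_0$.

Let $\BA$ be $\C$, $C(E)$ or $A(E)$. We consider weights $w_s(y)\in\BA$, for $s\in[0,\infty]$ and $y\in\R$, measurable in $s$ and
continuous in $y$. We assume that for some $q<1$ and $K,a,C>0$:
\begin{itemize}
\item[(W1)] $\|w_s(y)\|\le1$, and $\|w_s(y)\|\le q$ if $y\ge K$;
\item[(W2)] $\|w_s(y)-1\|\le Ce^{ay}$;
\item[(W3)] $w_s(y)\to w_\infty(y)$ as $s\to\infty$.
\end{itemize}
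We may decrease $a$, and we enlarge $K$ so that $\P\{\rho\ge-K\}>0$. Below, $\gamma\in(0,a)$ is any sufficiently small
number, and
\[
\Gamma(x):=1+|x|+e^{\gamma x}.
\]

\subsection{Known results for the killed walk}
The sequence $(Z_n)_{n\ge0}$ is a centred random walk with exponential moments. Let
$\mathcal D_n=\{Z_j\le0\text{ for }0\le j\le n\}$. For $x\le0$, let $V(x)$ be $|x|$ plus the mean of the first positive value of the
walk started at $x$. Put $V=0$ on $(0,\infty)$. Define $V^*$ in the same way for the reversed walk. The mean overshoot is
bounded \cite{Lorden}, so $V(x)$ and $V^*(x)$ are $|x|+O(1)$ on $(-\infty,0]$. We use the following facts, for $x\le0$ and $n\ge1$:
\begin{gather}
\P_x(\mathcal D_n)\le C\frac{1+|x|}{\sqrt n},\qquad
\lim_n\sqrt n\,\P_x(\mathcal D_n)=\sqrt{\frac2\pi}\,\frac{V(x)}\sigma,\label{R1}\\
\sup_y\P_0\{Z_n\in[y,y+1]\}\le C/\sqrt n .\label{R2}
\end{gather}
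See \cite{Kozlov,GX} for \eqref{R1} and \cite{Petrov} for \eqref{R2}. If $\ell$ is not carried by a group $d\mathbb Z$, then $Z_1$ is
non-lattice, because the support of $Z_1-x$ contains $0$ and the support of $\ell$. In that case, for every
$f\in C_c((-\infty,0])$,
\begin{equation}\label{R3}
\lim_nn^{3/2}\,\E_x[f(Z_n);\mathcal D_n]=\sqrt{\frac2\pi}\,\frac{V(x)}{\sigma^3}\int f(z)V^*(z)\,dz .
\end{equation}
This is \cite[Theorem 1.3]{GX}; see also \cite[Proposition 2.1]{ABKV}.

\subsection{A priori estimates}
Call the interval $(j-1,j]$ \emph{marked} if it contains a jump and its first jump has $\rho_k\ge-K$. Put $Y_j=q$ if this interval
is marked and $Z_{j-1}\ge2K$, and $Y_j=1$ otherwise. Write $Y_{m,n}=Y_{m+1}\cdots Y_n$.

Let $\omega_j$ be a product of the form $\prod_{j-1<\tau_k\le j}w_{s_k}(Z_{\tau_k-}+\rho_k)$, with arbitrary time indices $s_k$. Then
$\|\omega_j\|\le Y_j$. We also have
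\begin{equation}\label{block}
\E_z\big[\|\omega_1-1\|\,\Gamma(Z_1)\big]\le Ce^{\gamma z}\qquad(z\in\R).
\end{equation}
For $z\ge0$ this follows from $\|\omega_1-1\|\le2$. For $z<0$, (W2) gives $\|\omega_1-1\|\le Ce^{az}\Xi$, with
$\Xi=\sum_{\tau_k\le1}e^{a(Z_{\tau_k-}-z+\rho_k)}$. If $a$ is small then $\E\,\Xi^2<\infty$, and the Cauchy--Schwarz inequality bounds
the left side of \eqref{block} by $Ce^{az}(1+|z|)$.

\begin{lemma}\label{apriori}
For all $x\in\R$ and $n\ge0$,
\[
\E_xY_{0,n}\le C\frac{1+|x|}{(1+n)^{1/2}},\qquad
\E_x[Y_{0,n}e^{\gamma Z_n}]\le C\frac{\Gamma(x)}{(1+n)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Kill the walk at step $j$ with probability $1-Y_j$, and let $\zeta$ be the killing time. Then $\E_xY_{0,n}=\P_x\{\zeta>n\}$. Let
$\sigma_1<\sigma_2<\dots$ be the integer times at which $Z\ge2K$. At the step following each $\sigma_i$ the walk dies with a fixed
probability $p_2>0$, independently of the past. By \eqref{R1},
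\[
\E_x[\sigma_1\wedge n]\le C(1+|x|)\sqrt n,\qquad
\E_x[(\sigma_{i+1}-\sigma_i)\wedge n\mid\text{past at }\sigma_i]\le C\sqrt n .
\]
Therefore
\[
n\,\P_x\{\zeta>n\}\le\E_x[\zeta\wedge n]\le C(1+|x|)\sqrt n+C\sqrt n\sum_{i\ge1}(1-p_2)^{i-1}.
\]
This is the first bound. Its proof applies to any threshold and any i.i.d.\ marking of positive probability.

Next we show that
\begin{equation}\label{local}
\E_x[Y_{0,n};Z_n\in[z,z+1]]\le C(1+|x|)(1+|z|)(1+n)^{-3/2}.
\end{equation}
We may assume $n\ge3$. Let $m=\lfloor n/3\rfloor$ and $Z^*_i=z-(Z_n-Z_{n-i})$. On $\{Z_n\ge z\}$ we have $Z_{n-i}\ge Z^*_i$. Choose $K'$
such that an interval is marked and has increment at most $K'$ with positive probability. On $\{Z_n\ge z\}$, $Y_{n-i+1}=q$ whenever
$(n-i,n-i+1]$ is such an interval and $Z^*_{i-1}\ge2K+K'$. So on this event $Y_{n-m,n}\le Y^*$, where $Y^*$ is a functional of the same type
as $Y_{0,m}$, for the walk $Z^*$. It depends only on the last $m$ intervals, and $\E Y^*\le C(1+|z|)/\sqrt m$. Condition on the first $m$ and the
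last $m$ intervals, and apply \eqref{R2} to the others. This gives \eqref{local}.

Finally, for small $\gamma$ there is $\varrho<1$ such that $\E_z[Y_1e^{\gamma Z_1}]=\varrho e^{\gamma z}$ for $z\ge2K$. For $z<2K$ the left side
is at most $Ce^{\gamma z}$. By \eqref{local}, $e_n:=\E_x[Y_{0,n}e^{\gamma Z_n}]$ satisfies
\[
e_{n+1}\le\varrho e_n+C(1+|x|)(1+n)^{-3/2},\qquad e_0=e^{\gamma x}.
\]
The second bound follows.
\end{proof}

\begin{lemma}\label{harm}
Let $\widetilde W_n=\prod_{\tau_k\le n}w_{\tau_k}(Z_{\tau_k-}+\rho_k)$. The limit $H(x)=\lim_n\E_x[-Z_n\widetilde W_n]$ exists, and
\[
\|H(x)-\E_x[-Z_n\widetilde W_n]\|\le C\Gamma(x)(1+n)^{-1/2}.
\]
Moreover $H(x)=-x+o(|x|)$ as $x\to-\infty$. The constant depends on the weights only through {\rm(W1)} and {\rm(W2)}. If the weights are real and
strictly positive, then $H>0$ on $\R$.
\end{lemma}

\begin{proof}
Since $Z_n$ is a martingale, the $n$-th increment of the sequence is $\E_x[-Z_n\widetilde W_{n-1}(\omega_n-1)]$. By \eqref{block} and Lemma
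\ref{apriori}, its norm is at most
\[
C\,\E_x[Y_{0,n-1}e^{\gamma Z_{n-1}}]\le C\Gamma(x)n^{-3/2}.
\]
This proves convergence and the error bound. The first $n$ increments are $O(e^{\gamma x})$ for fixed $n$. Hence
$\limsup_{x\to-\infty}\|H(x)+x\|/|x|\le Cn^{-1/2}$ for every $n$.

Let the weights be positive. Since $\E_x[Y_{0,n}Z_n^+]\to0$, we have $H\ge0$. Also $H(x)=\E_x[\widetilde W_1H^{(1)}(Z_1)]$, where $H^{(1)}$ is
built from the weights $w_{1+s}$. The function $H^{(1)}$ is non-negative, and positive near $-\infty$. Since $Z_1$ is unbounded below, $H(x)>0$.
\end{proof}

We write $H_\infty$ for the function of Lemma \ref{harm} built from the time-independent weights $w_\infty$. We write $H^*$ for the one built from the
reversed process and the weights $w_s$.

\subsection{The limit theorem}

\begin{proposition}\label{limit}
Let $g:\R\to\BA$ be continuous, and let
\begin{equation}\label{vt}
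v_t(x)=\E_x\Big[g(Z_t)\prod_{\tau_k\le t}w_{t-\tau_k}(Z_{\tau_k-}+\rho_k)\Big].
\end{equation}
\begin{itemize}
\item[(i)] If $g$ is bounded, then $\|v_t(x)\|\le C\Gamma(x)(1+t)^{-1/2}$. If also $g(z)\to g_-$ as $z\to-\infty$, then
\[
t^{1/2}v_t(x)\to\sqrt{2/\pi}\;\sigma^{-1}g_-H_\infty(x).
\]
\item[(ii)] If $\|g(z)\|\le Ce^{-\gamma_1|z|}$ for some $\gamma_1>0$, then $\|v_t(x)\|\le C\Gamma(x)(1+t)^{-3/2}$. If also $\ell$ is not carried by a
group $d\mathbb Z$, then
\[
t^{3/2}v_t(x)\to\sqrt{2/\pi}\;\sigma^{-3}H_\infty(x)\int_\R g(y)H^*(y)\,dy .
\]
\end{itemize}
\end{proposition}

\begin{proof}
In case (ii) take $\gamma<\gamma_1$. The upper bounds follow from Lemma \ref{apriori} and the Markov property at time $\lfloor t\rfloor$. We prove
the limits first for integer $t=n$. Let $\omega_j$ be the part of the product in \eqref{vt} which comes from $(j-1,j]$.

\emph{Step 1: hard killing in the middle.} Consider case (ii). Fix $m\ge1$, and let $n>2m$ and
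$\mathcal D=\{Z_j\le0\text{ for }m\le j\le n-m\}$. Replace $\omega_{m+1}\cdots\omega_{n-m}$ by $\I_{\mathcal D}$ in \eqref{vt}. By the Markov property the
result is
\[
v_n^m(x)=\E_x[\omega_1\cdots\omega_m\,\I_{\mathcal D}\,v_m(Z_{n-m})].
\]
Since $Y_{m,n-m}=1$ on $\mathcal D$,
\[
\|\omega_{m+1}\cdots\omega_{n-m}-\I_{\mathcal D}\|\le Y_{m,n-m}
\Big(\sum_{j=m}^{n-m}\I_{\{Z_j>0\}}+\sum_{j=m+1}^{n-m}\|\omega_j-1\|\Big).
\]
To estimate the contribution of the $j$-th terms, use $\|g(Z_n)\|\le Ce^{\gamma Z_n}$ and apply Lemma \ref{apriori} after time $j$. This produces the
factor $C\Gamma(Z_j)(1+n-j)^{-3/2}$. Then use $\I_{\{z>0\}}\Gamma(z)\le Ce^{\gamma z}$ for the first sum and \eqref{block} for the second, and apply Lemma
\ref{apriori} again. We obtain
\begin{equation}\label{err}
\|v_n(x)-v_n^m(x)\|\le C\Gamma(x)\sum_{j=m}^{n-m}j^{-3/2}(1+n-j)^{-3/2}\le C\Gamma(x)m^{-1/2}n^{-3/2}.
\end{equation}

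\emph{Step 2: $n\to\infty$.} We have $\I_{\mathcal D_n}\le Y_{0,n}$, and Lemma \ref{apriori} also holds with $\gamma/2$. So the measures
$n^{3/2}e^{\gamma z}\P_y\{Z_n\in dz,\mathcal D_n\}$ are bounded and tight on $(-\infty,0]$. Hence \eqref{R3} extends to continuous $\BA$-valued functions
which are $O(e^{\gamma z})$, such as $v_m$. By (W3), $\omega_1\cdots\omega_m$ converges to the product $W^\infty_m$ of the corresponding weights $w_\infty$.
Dominated convergence, with the bound $C\Gamma(Z_m)$, gives
\[
\lim_nn^{3/2}v_n^m(x)=\sqrt{2/\pi}\;\sigma^{-3}A_m(x)B_m,
\]
where
\[
A_m(x)=\E_x[W_m^\infty V(Z_m)],\qquad B_m=\int V^*(z)v_m(z)\,dz .
\]

\emph{Step 3: $m\to\infty$.} On $\R$ we have $|V(z)+z|\le C(1+e^{\gamma z})$. Lemmas \ref{apriori} and \ref{harm} then give
$\|A_m(x)-H_\infty(x)\|\le C\Gamma(x)m^{-1/2}$.

For $B_m$, reverse time on $[0,m]$ and take the endpoint $y=Z_m$ as the integration variable. A jump $\ell_k$ at time $\tau_k$ becomes a jump $-\ell_k$ at
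time $m-\tau_k$, made from the position $Z_{\tau_k-}+\ell_k$. Hence
\[
B_m=\int g(y)\,\E^*_y[\widetilde W_mV^*(Z_m)]\,dy .
\]
As before, the expectation is within $C\Gamma(y)m^{-1/2}$ of $H^*(y)$. So $B_m\to\int gH^*$. With \eqref{err}, this proves (ii) along the integers.

\emph{Step 4: case {\rm(i)}.} Now take $\mathcal D=\{Z_j\le0\text{ for }m\le j\le n\}$ and
$v_n^m(x)=\E_x[\omega_1\cdots\omega_m\I_{\mathcal D}\,g(Z_n)]$. Repeat Step 1, using the first bound of Lemma \ref{apriori} after time $j$. The error is at most
\[
C\Gamma(x)\sum_{j=m}^nj^{-3/2}(1+n-j)^{-1/2}\le C\Gamma(x)\big(m^{-1/2}n^{-1/2}+n^{-1}\big).
\]
For fixed $y$ and $z$, $\P_y\{\mathcal D_n,Z_n\ge z\}=O(n^{-3/2})$. So $g(Z_n)$ may be replaced by $g_-$, and \eqref{R1} gives
$\sqrt n\,v_n^m(x)\to\sqrt{2/\pi}\,\sigma^{-1}g_-A_m(x)$. We conclude as in Step 3.

\emph{Step 5: real times.} The same argument, with time step $1/j$, shows that the limits exist along $j^{-1}\mathbb N$ for every integer $j\ge1$. They coincide
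with the limits along $\mathbb N$. Conditioning on the first jump gives
\[
\partial_tv_t(x)=\lambda\E[w_t(x+\rho)v_t(x+\ell)]-\lambda v_t(x)
\]
in integrated form. By the upper bounds, $t^{1/2}v_t(x)$ in case (i), and $t^{3/2}v_t(x)$ in case (ii), are Lipschitz on $[1,\infty)$. The limits along real
times follow.
\end{proof}

\section{Proof of Theorems \ref{thmK} and \ref{thmTV}}\label{sec6}

Take $\BA=C(E)$ for Theorem \ref{thmK} and $\BA=A(E)$ for Theorem \ref{thmTV}.

\emph{Step 1: a linear representation of the nonlinear problem.} Let $m_t=(\hat\mu_t+\hat\mu_\infty)/2$. Subtracting the Fourier forms of the equations for
$\mu_t$ and $\mu_\infty$, and using exchangeability, we get
\[
\partial_tu_t(\xi)+u_t(\xi)=2\E[u_t(L\xi)\,m_t(R\xi)] .
\]
Since $u_t$ and $m_t$ are bounded, Duhamel's formula can be iterated. It gives
\[
u_t(\xi)=e^t\,\E\Big[u_0(\Pi_t\xi)\prod_{\tau_k\le t}m_{t-\tau_k}(\Pi_{\tau_k-}R_k\xi)\Big],
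\qquad\Pi_t=\prod_{\tau_k\le t}L_k ,
\]
where in this display the $\tau_k$ have rate $2$. Change the measure by the martingale $\Pi_t^\theta e^{(1-\Lambda)t}$. The rate becomes
$2\E L^\theta=\lambda$, and the law of $(\log L_k,\log R_k)$ becomes \eqref{tilt}. Thus the $\BA$-valued function
\[
v_t(x):=e^{-\Lambda t-\theta x}u_t(e^x\cdot)
\]
is given by \eqref{vt}, with
\[
g(z)=e^{-\theta z}u_0(e^z\cdot),\qquad w_s(y)=m_s(e^y\cdot),\qquad w_\infty(y)=\hat\mu_\infty(e^y\cdot).
\]
The contact assumption gives $\|g(z)\|\le C\min\{e^{(r-\theta)z},e^{-\theta z}\}$. In particular $g$ is bounded. As $\|w_s(y)\|\le1$,
\begin{equation}\label{crude}
\|u_t(e^x\cdot)\|\le Ce^{\Lambda t+\theta x}.
\end{equation}
Hence $\mu_t\to\mu_\infty$ weakly, and Section \ref{sec4} applies.

\emph{Step 2: the weights.} Since $\mu_\infty$ has a density, $\|w_\infty(y)\|\to0$ as $y\to\infty$. To see this, approximate the density in $L^1$ by a function
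whose Fourier transform has compact support. As $\|w_s(y)\|\le(1+\|w_\infty(y)\|)/2$, (W1) holds with $q=3/4$. No regularity of $\mu_s$ is used here.

For $a<\min\{\alpha,1\}$,
\[
\|w_\infty(y)-1\|\le\int\min\{2,Ce^y|v|\}\,\mu_\infty(dv)\le Ce^{ay}.
\]
Together with \eqref{crude}, this gives (W2) and (W3). The exponential moments in \eqref{mom} follow from H\"older's inequality, since $\theta>0$ and $\CS$ is finite
beyond $\theta$. Finally $\lambda\E\ell=\CS'(\theta)$.

\emph{Step 3: a fixed band of frequencies.} We claim that
\begin{equation}\label{band}
\|u_t(e^x\cdot)\|\le C\eps_t\,e^{\theta x}\Gamma(x).
\end{equation}
We also claim that in cases (i)--(iii), $u_t(e^x\cdot)/\eps_t$ converges in $\BA$ for every $x$, and that
\begin{equation}\label{point}
u_t(\xi)/\eps_t\to c\,\xi^\theta U(\xi)\qquad(\xi>0).
\end{equation}

If $\CS'(r)<0$, then \eqref{band} follows from \eqref{crude}. Moreover $Z_t\to-\infty$ a.s., and $\E e^{a\ell}<1$ for small $a$. So
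$\E_x\sum_ke^{a(Z_{\tau_k-}+\rho_k)}\le Ce^{ax}$. By (W2) and (W3), the product in \eqref{vt} converges a.s.\ to
$\prod_{k\ge1}w_\infty(Z_{\tau_k-}+\rho_k)$, whose mean is $1+O(e^{ax})$. If the contact is exact, $g(Z_t)$ converges to $\xi\mapsto\kappa\xi^r$. Dominated
convergence gives the limit.

If $\CS'(r)=0$, apply Proposition \ref{limit}(i), with $g_-(\xi)=\kappa\xi^r$ for the limit. If $\CS'(r)>0$, then $0<\theta<r$, and Proposition
\ref{limit}(ii) applies.

Evaluation at $\xi=1$ is a continuous homomorphism from $\BA$ to $\C$, and it maps $H_\infty(x)$ to $U(e^x)$. This yields \eqref{point}, with the amplitudes
stated in (i) and (ii). In case (iii) it yields
\begin{equation}\label{amp}
c(\bar\mu_0)=\sqrt{\frac2{\pi\CS''(\theta)^3}}\;\int_\R e^{-\theta y}u_0(e^y)H^*(y)\,dy .
\end{equation}
Here $H^*$ is the scalar function of Lemma \ref{harm} for the reversed process and the weights $m_s(e^y)$. The behaviour of $U$ at the origin has been proved along
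the way.

\emph{Step 4: all bounded frequencies.} For a real signed measure $\nu$, let $P_x\nu$ be the measure with Fourier transform
$\hat\nu(\xi)\chi(e^{-x}|\xi|)$. Then
\[
\|P_x\nu\|_K\le C\|\hat\nu(e^x\cdot)\|_{C(E)},\qquad
\|P_x\nu\|_{\TV}+e^x\|P_x\nu\|_W\le C\|\hat\nu(e^x\cdot)\|_{A(E)} .
\]
By scaling it suffices to check this for $x=0$. The first bound follows from Fourier inversion. For the second, let $\nu'$ be any measure with
$\hat\nu'=\hat\nu$ on $E$, and let $\phi$ be the Schwartz function with $\hat\phi=\chi$. Then $P_0\nu=2\operatorname{Re}(\nu'*\phi)$, and both $\phi$ and its
primitive vanishing at $-\infty$ are integrable.

By \eqref{band}, the integral in
\[
\Delta_t*\psi_T=\int_{-\infty}^{\log T}P_x\Delta_t\,dx
\]
converges absolutely in the relevant norm; for the norm $W$ this uses $\theta>1$. The identity holds because both sides have the same Fourier transform. So
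$\Delta_t*\psi_T/\eps_t$ is bounded. In cases (i)--(iii), it converges as $t\to\infty$, by Step 3 and dominated convergence.

\emph{Step 5: conclusion.} By Proposition \ref{transfer}, $\|\Delta_t\|=O(\eps_t)$ in the relevant norm. In cases (i)--(iii), the same proposition shows that
$\Delta_t/\eps_t$ is Cauchy as $t\to\infty$, and that its limit is approximated by the limits of the smooth measures $\Delta_t*\psi_T/\eps_t$. So
$(F_t-F_\infty)/\eps_t$ converges uniformly to a continuous function $\Phi$ vanishing at $\pm\infty$. The convergence in \eqref{point} is locally uniform on
$(0,\infty)$, so $\Phi$ is the profile with amplitude $c$. Under the assumptions of Theorem \ref{thmTV}, the limits in the norms $W$ and $\TV$ must agree with this one,
and the limit in total variation is absolutely continuous. \qed

\section{Proofs of Theorem \ref{thmc} and Corollary \ref{wealth}}\label{sec7}

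\begin{proof}[Proof of Theorem \ref{thmc}]
(a) Let $H^*_\infty$ be the scalar function of Lemma \ref{harm} for the reversed process and the weights $\hat\mu_\infty(e^y)$. Put
\[
\mathcal J(\nu)=\int_\R e^{-\theta y}\hat\nu(e^y)H^*_\infty(y)\,dy .
\]
Since $H^*_\infty(y)\sim|y|$ at $-\infty$, there is a real Schwartz function $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$ and $\mathcal J(f)\ne0$. All moments of
$f$ vanish, so its positive and negative parts $f^\pm$ have the same moments.

Choose a bounded interval of positive $\mu_\infty$-measure. As $\mu_\infty$ has a density, the monomials are linearly independent in $L^2(\mu_\infty)$ on this interval. So
there is a bounded function $\varphi$, supported there, such that $\varphi\mu_\infty$ has the same moments as $f^\pm$ of all integer orders from $0$ to $\lceil r'\rceil$. Set
$\nu^\pm=f^\pm dv-\varphi\mu_\infty$. Then $\mathcal J(\nu^+)-\mathcal J(\nu^-)=\mathcal J(f)$. So one of these two measures, say $\nu$, has $\mathcal J(\nu)\ne0$.

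For small $z>0$, $\mu_\infty+z\nu$ is a probability measure satisfying Lemma \ref{contact}(i) with $r'$. For this datum, \eqref{crude} holds with a constant $O(z)$. Thus the
weights satisfy (W1) and (W2) uniformly in $z$, and tend to $\hat\mu_\infty(e^y)$ as $z\to0$. By the uniform error bound in Lemma \ref{harm}, $H^*(y)\to H_\infty^*(y)$ and
$|H^*(y)|\le C\Gamma(y)$. Now \eqref{amp} gives
\[
\lim_{z\downarrow0}z^{-1}c(\mu_\infty+z\nu)=\sqrt{2/\pi}\;\sigma^{-3}\mathcal J(\nu)\neq0 .
\]

(b) By \eqref{Vt}, $\hat\mu_s\ge0$ for all $s$. So the weights $m_s(e^y)$ are positive, and $H^*>0$ by Lemma \ref{harm}. The continuous function $u_0(e^y)$ has one sign and
is not identically zero. The claim follows from \eqref{amp}.

(c) Repeat Steps 1--3 of Section \ref{sec6} with $\BA=\C$ and Laplace transforms in place of Fourier transforms. They satisfy the same equation. The bound on $g$ follows
from Taylor's formula, and (W1)--(W3) are checked as before. The weights are now positive, so $H_\infty$ and $H^*$ are positive, while $g$ has one sign and is not identically
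zero. By Proposition \ref{limit}(ii), $\eps_t^{-1}\int e^{-v}\Delta_t(dv)$ has a non-zero limit. On the other hand,
\[
\Big|\int e^{-v}\Delta_t(dv)\Big|=\Big|\int_0^\infty(F_t-F_\infty)(v)e^{-v}dv\Big|\le\|\Delta_t\|_K .
\]
Hence $\Phi\ne0$, that is, $c(\bar\mu_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wealth}]
The variable $M$ is not constant. If $\CS'(2)\le0$, then $\CS(2)<0$ and $\E M^2<\infty$. Lemma \ref{contact}(i) holds with $r=2$ and $\kappa\ne0$, and Theorems \ref{thmK} and
\ref{thmTV} give (i).

If $\CS'(2)>0$, the minimum point $\theta$ of $\CS$ lies in $(1,2)$. Choose $r\in(\theta,2)$ with $\CS(r)<0$. Then $\E M^r<\infty$, Lemma \ref{contact}(i) holds, and
$\CS'(r)>0$. The same theorems give the bound and the convergence in (ii). By Jensen's inequality, $e^{-\xi}\le\E e^{-\xi M}$ for $\xi\ge0$. So Theorem \ref{thmc}(c) applies
to $\delta_1$.
\end{proof}

\appendix
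\section{Proof of Lemma \ref{contact}}

A $C^1$ function on $E$ extends to a compactly supported function in $H^1(\R)$, whose inverse Fourier transform is integrable. So $C^1(E)$ embeds continuously in $A(E)$. In case
(ii), $a^{-r}u_0(a\,\cdot)$ converges to $\kappa\xi^r$ in $C^1(E)$, hence in $A(E)$.

For (i), the map $v\mapsto e^{iv\xi}$ from $\R$ to $A(E)$ is smooth, and each of its derivatives $(i\xi)^ke^{iv\xi}$ is bounded in $A(E)$. With $n=\lfloor r\rfloor$, Taylor's
formula gives
\[
\Big\|e^{iav\xi}-\sum_{k=0}^n\frac{(iav\xi)^k}{k!}\Big\|_{A(E)}\le C\min\{|av|^n,|av|^{n+1}\}.
\]
Divide by $a^r$ and integrate against $|\Delta_0|$. The result tends to zero as $a\downarrow0$, by dominated convergence. This proves the limit.

In both cases, the bound for $a$ away from zero follows from $\|u_0(a\,\cdot)\|_{A(E)}\le2$. \qed

\begin{thebibliography}{99}

\bibitem{ABKV} \textsc{Afanasyev, V.I., B\"oinghoff, C., Kersting, G.} and \textsc{Vatutin, V.A.} (2012).
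Limit theorems for weakly subcritical branching processes in random environment. \emph{J. Theoret. Probab.} \textbf{25} 703--732.

\bibitem{ABCLT} \textsc{Alonso, R., Bagland, V., Ca\~nizo, J.A., Lods, B.} and \textsc{Throm, S.} (2024).
Relaxation in Sobolev spaces and $L^1$ spectral gap of the 1D dissipative Boltzmann equation with Maxwell interactions. arXiv:2407.01628.

\bibitem{AM} \textsc{Alsmeyer, G.} and \textsc{Meiners, M.} (2013).
Fixed points of the smoothing transform: two-sided solutions. \emph{Probab. Theory Related Fields} \textbf{155} 165--199.

\bibitem{AN} \textsc{Athreya, K.B.} and \textsc{Ney, P.E.} (1972). \emph{Branching Processes}. Springer.

\bibitem{BL} \textsc{Bassetti, F.} and \textsc{Ladelli, L.} (2012).
Self-similar solutions in one-dimensional kinetic models: a probabilistic view. \emph{Ann. Appl. Probab.} \textbf{22} 1928--1961.

\bibitem{BLM} \textsc{Bassetti, F., Ladelli, L.} and \textsc{Matthes, D.} (2011).
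Central limit theorem for a class of one-dimensional kinetic equations. \emph{Probab. Theory Related Fields} \textbf{150} 77--109.

\bibitem{BLR} \textsc{Bassetti, F., Ladelli, L.} and \textsc{Regazzini, E.} (2008).
Probabilistic study of the speed of approach to equilibrium for an inelastic Kac model. \emph{J. Stat. Phys.} \textbf{133} 683--710.

\bibitem{BP} \textsc{Bassetti, F.} and \textsc{Perversi, E.} (2013).
Speed of convergence to equilibrium in Wasserstein metrics for Kac-like kinetic equations. \emph{Electron. J. Probab.} \textbf{18}. arXiv:1205.3690.

\bibitem{Biggins} \textsc{Biggins, J.D.} (1977).
Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.} \textbf{14} 630--636.

\bibitem{BG} \textsc{Biggins, J.D.} and \textsc{Grey, D.R.} (1979).
Continuity of limit random variables in the branching random walk. \emph{J. Appl. Probab.} \textbf{16} 740--749.

\bibitem{BCG} \textsc{Bobylev, A.V., Cercignani, C.} and \textsc{Gamba, I.M.} (2009).
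On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models. \emph{Comm. Math. Phys.} \textbf{291} 599--644.

\bibitem{CCC} \textsc{Carlen, E.A., Carrillo, J.A.} and \textsc{Carvalho, M.C.} (2009).
Strong convergence towards homogeneous cooling states for dissipative Maxwell models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{26} 1675--1700.

\bibitem{CPT} \textsc{Cordier, S., Pareschi, L.} and \textsc{Toscani, G.} (2005).
On a kinetic model for a simple market economy. \emph{J. Stat. Phys.} \textbf{120} 253--277.

\bibitem{DGR} \textsc{Dolera, E., Gabetta, E.} and \textsc{Regazzini, E.} (2009).
Reaching the best possible rate of convergence to equilibrium for solutions of Kac's equation via central limit theorem. \emph{Ann. Appl. Probab.} \textbf{19} 186--209.

\bibitem{DR10} \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2010).
The role of the central limit theorem in discovering sharp rates of convergence to equilibrium for the solution of the Kac equation. \emph{Ann. Appl. Probab.} \textbf{20} 430--461.

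\bibitem{DR14} \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2014).
Proof of a McKean conjecture on the rate of convergence of Boltzmann-equation solutions. \emph{Probab. Theory Related Fields} \textbf{160} 315--389.

\bibitem{FPTT} \textsc{Furioli, G., Pulvirenti, A., Terraneo, E.} and \textsc{Toscani, G.} (2009).
Strong convergence towards self-similarity for one-dimensional dissipative Maxwell models. \emph{J. Funct. Anal.} \textbf{257} 2291--2324.

\bibitem{Gallay} \textsc{Gallay, T.} (1994).
Local stability of critical fronts in nonlinear parabolic partial differential equations. \emph{Nonlinearity} \textbf{7} 741--764.

\bibitem{GKV} \textsc{Geiger, J., Kersting, G.} and \textsc{Vatutin, V.A.} (2003).
Limit theorems for subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39} 593--620.

\bibitem{GX} \textsc{Grama, I.} and \textsc{Xiao, H.} (2021).
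Conditioned local limit theorems for random walks on the real line. arXiv:2110.05123.

\bibitem{Kac} \textsc{Kac, M.} (1956).
Foundations of kinetic theory. \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.} \textbf{3} 171--197.

\bibitem{Kozlov} \textsc{Kozlov, M.V.} (1976).
On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} \textbf{21} 791--804.

\bibitem{LP} \textsc{Le Page, \'E.} and \textsc{Peign\'e, M.} (1997).
A local limit theorem on the semi-direct product of $\R^{*+}$ and $\R^d$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{33} 223--252.

\bibitem{Liu} \textsc{Liu, Q.} (2001).
Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} \textbf{95} 83--107.

\bibitem{Lorden} \textsc{Lorden, G.} (1970).
On excess over the boundary. \emph{Ann. Math. Statist.} \textbf{41} 520--527.

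\bibitem{MT08} \textsc{Matthes, D.} and \textsc{Toscani, G.} (2008).
On steady distributions of kinetic models of conservative economies. \emph{J. Stat. Phys.} \textbf{130} 1087--1117.

\bibitem{MT10} \textsc{Matthes, D.} and \textsc{Toscani, G.} (2010).
Propagation of Sobolev regularity for a class of random kinetic models on the real line. \emph{Nonlinearity} \textbf{23} 2081--2100.

\bibitem{McKean} \textsc{McKean, H.P.} (1966).
Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \emph{Arch. Rational Mech. Anal.} \textbf{21} 343--367.

\bibitem{PR} \textsc{Perversi, E.} and \textsc{Regazzini, E.} (2014).
Characterization of weak convergence of probability-valued solutions of general one-dimensional kinetic equations. arXiv:1404.6124.

\bibitem{Petrov} \textsc{Petrov, V.V.} (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

\bibitem{PT} \textsc{Pulvirenti, A.} and \textsc{Toscani, G.} (2004).
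Asymptotic properties of the inelastic Kac model. \emph{J. Stat. Phys.} \textbf{114} 1453--1480.

\bibitem{VW} \textsc{Vatutin, V.A.} and \textsc{Wachtel, V.} (2009).
Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} \textbf{143} 177--217.

\end{thebibliography}
\end{document}
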